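\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\kT}{k_{\rm B}T}
\newcommand{\kmax}{k_{\rm max}}
\newcommand{\ui}{u_{\rm i}}
\newcommand{\vn}{v_{\rm n}}

\begin{document}
\title{Exact thermal slowdown and reversal of vortex rings under truncated Biot-Savart dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantized vortex ring with thermalized Kelvin waves is studied under a Hamiltonian truncation of the Biot-Savart equation. In the limit of a thin core and many modes, its velocity is obtained in closed form at every temperature. The result is proved for waves of arbitrary slope and for typical individual trajectories, without assuming ergodicity. The equipartition estimate of Krstulovic and Brachet is found to be multiplied by a factor that falls from $2$ to $1$ on heating, and the ring is shown to reverse at an explicit temperature. The counterflow needed to dilate the ring is identified with its reduced velocity. A leading-order formula is also given for the quantum regime.
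\end{abstract}
\maketitle

A circular quantized vortex ring of radius $R$ and core size $\xi$ travels at the speed $\ui=\hbar C/2mR$, where $m$ is the boson mass, $C=\ln(8R/\xi)-a$ and $a$ is a core constant \cite{Donnelly}. A Kelvin wave lowers this speed, both in the local induction approximation (LIA) \cite{Kiknadze} and under the Biot-Savart law, where a large wave can send the ring backwards \cite{BHT}. Sonin \cite{Sonin} derived the effect from the canonical equations, and a related change of speed occurs in limits of rapidly oscillating LIA solutions \cite{JerrardSmets}. Krstulovic and Brachet \cite{KB,KBPRE} discovered, in simulations of the truncated Gross-Pitaevskii equation (TGPE), that thermal fluctuations produce such a slowdown. They estimated its relative size as
\begin{equation}
\delta_{\rm KB}=\frac{m^2\kT\,\kmax}{\pi^2\rho\hbar^2C},\label{KB}
\end{equation}
where $\rho$ is the density and $\kmax$ the largest Kelvin wavenumber, taken to be $2\pi/\xi$. Their argument uses the LIA and assumes that the waves are small and act additively. It is retained in their 2023 review \cite{KB23}. Gibbs ensembles of filaments have been studied in other settings \cite{Berdichevsky,LionsMajda,Flandoli}, but to our knowledge they have not yielded the velocity of a ring.

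This Letter replaces the estimate \eqref{KB} by a theorem, Eq.~\eqref{main} below, that needs none of these three approximations. It is proved for a vortex filament with a finite number of modes and the full nonlocal energy. We first express the velocity exactly through the energy, and then compute the partition function. The same framework accounts for the second anomaly reported in \cite{KB}, the low counterflow at which rings dilate.

The ring is represented by a closed polygon of length $L$ with vertices $(r_j\cos j\vartheta,r_j\sin j\vartheta,z_j)$, where $\vartheta=2\pi/N$ and $j$ is taken modulo $N$. Let ${\bf v}$ be its Biot-Savart velocity field, with circulation $\kappa=h/m$. Fix a smooth radial function $\chi\ge0$ of unit integral, supported in the unit ball, and put $\chi_\sigma({\bf x})=\sigma^{-3}\chi({\bf x}/\sigma)$. The kinetic energy of the flow smoothed at scale $\sigma$ is
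\begin{equation}
H_\sigma=\frac\rho2\int|\chi_\sigma*{\bf v}|^2=\frac\epsilon2\oint\!\!\oint K_\sigma({\bf s}-{\bf s}')\,\dd{\bf s}\cdot\dd{\bf s}',
\end{equation}
where $\epsilon=\rho\kappa^2/4\pi$ and $K_\sigma=|{\bf x}|^{-1}*\chi_\sigma*\chi_\sigma$. The energy of the ring is $H=H_\xi$.

For a filament parametrized by its azimuth, $z$ and $\rho\kappa r^2/2$ are canonical fields of the Biot-Savart equation. The truncation keeps $N$ such pairs:
\begin{equation}
\dot z_j=\frac{\partial\mathcal H}{\partial p_j},\qquad \dot p_j=-\frac{\partial\mathcal H}{\partial z_j},\qquad p_j=\frac{\rho\kappa\vartheta}{2}r_j^2.\label{dyn}
\end{equation}
The conserved impulse $P=\sum_jp_j=\pi\rho\kappa R^2$ defines the radius $R$. The mesh size is $d=2\pi R/N$, so that $\kmax=\pi/d$. The Hamiltonian is $\mathcal H=H+U$, with
\[
U=U_0\sum_jW(r_j/R),\qquad W(x)=\frac{(x-1)^2}{(2x-1)(2-x)}.
\]
The term $U$ keeps the vertices in the region $R/2<r_j<2R$, away from the coordinate singularity on the axis. Its amplitude $U_0>0$ can be arbitrarily small and will not enter the result.

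Thermal rings of impulse $P$ are distributed as
\begin{equation}
\mathcal Z^{-1}e^{-\beta\mathcal H}\prod_{j=1}^{N-1}\dd z_j\,\dd p_j,\qquad \beta=1/\kT.\label{Gibbs}
\end{equation}
Here heights are measured from $z_0$, and $p_0$ is fixed by $P$. By Liouville's theorem this measure is invariant under \eqref{dyn}. Brackets denote its averages, and $F=-\kT\ln\mathcal Z$. We locate the ring by Lamb's centroid $Z_{\rm c}=P^{-1}\sum_jp_jz_j$ \cite{Lamb}. Its long-time velocity $v_L=\lim_{t\to\infty}Z_{\rm c}(t)/t$ exists for almost every trajectory, by Birkhoff's theorem.

To state the result, set $\Lambda=\ln(d/\xi)$ and
\[
\tau=\frac1b=\frac{\kT}{\epsilon\Lambda d}.
\]
Let $N\to\infty$ and $\Lambda\to\infty$, with $\ln N/\Lambda\to\gamma\in[0,\infty)$, at fixed $\tau>0$ and $\beta U_0>0$. Thus $C/\Lambda\to1+\gamma$, and $\gamma$ measures the weight of nonlocal induction. \emph{For every $\tau$ and $\gamma$, in the $L^1$ norm of the measure \eqref{Gibbs},}
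\begin{align}
\frac{\ui-v_L}{\ui}&\longrightarrow\frac{\tau\,(2+\tau)}{(1+\gamma)(1+\tau)},\label{main}\\
\frac{L}{2\pi R}&\longrightarrow1+\frac{\tau\,(1+2\tau)}{1+\tau}.\label{length}
\end{align}
\emph{The limit \eqref{main} also holds for the velocity averaged over any finite time interval, and $N^{-1}\sum_j(r_j/R-1)^2\to0$.} In the proof, $c$ denotes positive constants that do not depend on $N$, $\Lambda$ or the configuration.

We begin by separating the energy carried by scales smaller than $d$. Parametrize the polygon by $\nu$ modulo $N$, linearly on each edge $[j,j+1]$. Since all radii are comparable with $R$, the azimuth increases at a rate comparable with $\vartheta$, whatever the heights. Hence
\begin{equation}
|{\bf s}(\nu)-{\bf s}(\nu')|\ge c\,d\,|\nu-\nu'|,\label{sep}
\end{equation}
with $|\nu-\nu'|$ the distance modulo $N$. In particular, the edge lengths $L_j$ exceed $cd$, and each point of the polygon is within $2d$ of only $O(1)$ edges.

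The kernel $\widetilde K=K_\xi-K_d$ is bounded by $1/|{\bf x}|$ and vanishes for $|{\bf x}|\ge2d$, by Newton's theorem. Its integral along a line through the origin is a Frullani integral equal to $2\Lambda$. The double integral of $\widetilde K$ over one edge is therefore $2\Lambda L_j+O(d)$. If ${\bf s}(\nu)$ lies at a distance $\delta<2d$ from another edge, the integral of $|\widetilde K|$ over that edge is at most $c\ln(1+2d/\delta)$. By \eqref{sep} this bound is integrable in $\nu$, so the cross terms add up to $O(L)$. For every configuration we obtain
\begin{equation}
H-H_d=\epsilon\,[\Lambda+O(1)]\,L.\label{short}
\end{equation}
Since $H_d\ge0$, for large $\Lambda$ the measure \eqref{Gibbs} is normalizable and the solutions of \eqref{dyn} are global.

Two derivatives of the energy will be needed. With $H'=-\xi\,\partial H/\partial\xi$ and $D=\sum_jz_j\partial/\partial z_j$,
\begin{equation}
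|H'|\le c\epsilon L,\qquad |D^2H|\le c\epsilon\,(\Lambda L+L^2/d).\label{der}
\end{equation}
The first bound holds because $\xi\partial_\xi K_\xi$ is $O(1/\xi)$ and vanishes beyond $2\xi$. For the second, note that $D$ generates a stretching of the $z$ axis, and that $|{\bf x}|^n|\nabla^nK_\xi|\le c/(|{\bf x}|+\xi)$ for $n\le2$. Pairs of points closer than $2d$ then give the first term, and the other pairs give the second.

The velocity can now be expressed through the energy. Equations \eqref{dyn} give $P\dot Z_{\rm c}=\sum_j(p_j\partial_{p_j}-z_j\partial_{z_j})\mathcal H$. The term $U$ drops out, because it is homogeneous of degree zero in the $p_j$ and independent of the $z_j$. The energy $H$ is homogeneous of degree one in $(r_j,z_j,\xi)$. It follows that
\begin{equation}
2P\dot Z_{\rm c}=H+H'-3DH,\label{virial}
\end{equation}
a discrete version of the virial relations known for vortex rings \cite{Lamb,RobertsGrant}. Integration by parts in the $N-1$ heights gives $\langle(\beta DH-N+1)G\rangle=\langle DG\rangle$ for any smooth $G$ of polynomial growth. Taking $G=1$ and then $G=\beta DH-N+1$, we find
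\begin{equation}
\langle\beta DH\rangle=N-1,\qquad {\rm Var}(\beta DH)=\beta\langle D^2H\rangle.\label{equi}
\end{equation}
Moreover, rescaling all the $p_j$ in $\mathcal Z$ shows that $P\,\partial_P\ln\mathcal Z=N-1-\beta\langle\sum_jp_j\partial_{p_j}\mathcal H\rangle$. Therefore
\begin{equation}
\langle v_L\rangle=\frac{\partial F}{\partial P}=\frac{\langle H+H'\rangle-3(N-1)\kT}{2P}.\label{exact}
\end{equation}
These identities are exact at finite $N$. It remains to determine $H$.

Consider first its long-range part. We claim that, for any fixed $A$ and uniformly over polygons with $L\le ANd$,
\begin{equation}
H_d\ge2\pi R\,\epsilon\ln N\,[1-o(1)].\label{long}
\end{equation}
We use the following theorem \cite{JerrardSoner,ABO}. Let $\psi_d$ be complex functions on a ball of $\mathbb R^3$ such that, as $d\to0$,
\[
E_d=\int\tfrac12|\nabla\psi_d|^2+d^{-2}(1-|\psi_d|^2)^2=O(|\ln d|).
\]
Then, along a subsequence, $\frac12\nabla\times{\rm Im}(\overline{\psi}_d\nabla\psi_d)$ converges in distributions to $\pi\mathcal C$, where $\mathcal C$ is an integer-multiplicity rectifiable 1-current with no boundary in the ball. Furthermore $\liminf E_d/|\ln d|\ge\pi|\mathcal C|$, where $|\mathcal C|$ is the length counted with multiplicity.

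Suppose that a sequence of polygons violates \eqref{long}, and rescale so that $R=1$. The polygons then stay in a bounded set, and we work in a larger ball. Write ${\bf v}=(\kappa/2\pi)\nabla\phi$ and set $\psi_d=\eta e^{i\phi}$. Here $\eta$ vanishes within a distance $d$ of the polygon, equals $1$ beyond $2d$, and is linear in the distance in between. Where $\eta\ne0$ we have ${\bf v}=\chi_d*{\bf v}$, because ${\bf v}$ is harmonic off the polygon. The tube where $\eta\ne1$ has volume $O(d^2)$, and so $E_d\le\pi H_d/\epsilon+O(1)$.

By the Cauchy-Schwarz inequality on this tube, ${\rm Im}(\overline{\psi}_d\nabla\psi_d)-(2\pi/\kappa)\chi_d*{\bf v}$ tends to zero in $L^1$. Hence $\mathcal C$ is the weak limit of the polygons. Its signed area projected on $z=0$ is $\lim\frac12\sin\vartheta\sum_jr_jr_{j+1}=\pi$. Now $\mathcal C$ is a sum of closed loops whose lengths add up to $|\mathcal C|$, so the isoperimetric inequality gives $|\mathcal C|\ge2\pi$. Thus $\liminf H_d/\epsilon\ln N\ge2\pi$, a contradiction.

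The bound \eqref{long} is asymptotically attained by every polygon whose vertices lie within a fixed multiple of $d$ of the circle $r=R$, $z=0$. Indeed, the circle itself has $H_d=2\pi R\epsilon[\ln N+O(1)]$. The two curves bound a ruled ribbon of area $O(Nd^2)$, which has area $O(d^2)$ in each ball of radius $d$. The difference of their velocity fields is the solenoidal part of the measure $\kappa\,{\bf n}\,\dd S$ on the ribbon. Its smoothed energy is thus at most
\[
\tfrac12\rho\kappa^2\|\chi_d*\dd S\|_\infty\|\chi_d*\dd S\|_1=O(\epsilon R).
\]
This is small compared with $\epsilon R\ln N$, and the triangle inequality for $H_d^{1/2}$ proves the statement.

We next compute the partition function. Take $1/\beta\epsilon\Lambda$ as the unit of length. Then $d=b$, $2\pi R=Nb$, and \eqref{short} becomes $\beta(H-H_d)=[1+o(1)]L$. Put
\[
\ell_j=r_j\sin\vartheta,\qquad {\bf w}_j=(r_{j+1}-r_j\cos\vartheta,\ z_{j+1}-z_j),
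\]
so that $L_j=(\ell_j^2+|{\bf w}_j|^2)^{1/2}$ exactly. The first component of ${\bf w}$ is written $w^r$. We shall prove that
\begin{equation}
I=\int e^{-\beta\mathcal H}\prod_{j=1}^{N-1}\frac{\ell_j\,\dd r_j\dd z_j}{2\pi}=e^{-N[V(b)+\gamma b+o(1)]},\label{I}
\end{equation}
where $V(x)=x-\ln x-\ln(1+x)$ is a convex function.

The basic integral is that of a two-dimensional relativistic gas. For $|\lambda|<1$ and $q=\sqrt{1-\lambda^2}$,
\begin{equation}
\begin{split}
\frac{\ell}{2\pi}\int e^{-\sqrt{\ell^2+|{\bf w}|^2}+\lambda w^r}\dd^2w&=e^{-g(\ell,\lambda)},\\
g(\ell,\lambda)&=V(q\ell)+4\ln q.
\end{split}\label{g}
\end{equation}
To check it, let $E=\sqrt{\ell^2+|{\bf w}|^2}$. By Lorentz invariance, $\int e^{-tE+\lambda w^r}\dd^2w/E=2\pi e^{-q_t\ell}/q_t$ with $q_t=\sqrt{t^2-\lambda^2}$. Differentiating at $t=1$ gives \eqref{g}. As minus the logarithm of a Laplace transform, $g$ is strictly concave in $\lambda$. It is also even in $\lambda$.

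For the lower bound on $I$, fix a large $M$ and release the constraint on the impulse for the moment. Keep only polygons whose vertices lie within $c\sqrt M$ of the circle. For them, $L_j$ may be replaced by $[b^2+(r_{j+1}-r_j)^2+(z_{j+1}-z_j)^2]^{1/2}$, and $\ell_j$ by $b$, at a total cost that is bounded as $N\to\infty$. The weight $e^{-L}\prod_j(\ell_j/2\pi)$ then becomes $e^{-NV(b)}$ times the density of a random walk with independent centred steps of finite variance.

Cut the walk into blocks of between $M$ and $2M$ steps, each required to start within unit distance of the circle. By Kolmogorov's maximal inequality, a block stays within $c\sqrt M$ of the circle up to its last step with probability at least $1/2$. The last step, which brings it back, costs $e^{-O(\sqrt M)}$. The total weight is therefore at least $e^{-NV(b)-O(N/\sqrt M)}$.

Some slice of constant impulse carries this weight up to a power of $N$. Multiplying all radii by a factor $1+O(\sqrt M/N)$ maps that slice to impulse $P$. At fixed $M$ this changes $L$ by a bounded amount and the volume by a bounded factor. On the resulting polygons $L=O(N)$, $\beta U=o(N)$ and $\beta H_d=N\gamma b+o(N)$. Letting $N\to\infty$ and then $M\to\infty$ gives the lower bound in \eqref{I}.

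For the upper bound we first discard long polygons. We have $\beta\mathcal H\ge3L/4$ and $L\ge|z_1|+\sum_{j=1}^{N-2}|{\bf w}_j|$, and the latter shows that the integral of $e^{-L/2}$ is at most $e^{cN}$. For $A$ large enough, polygons with $L>ANd$ thus have exponentially small probability, and
\begin{equation}
\langle L^2\rangle=O(N^2d^2).\label{L2}
\end{equation}
On the remaining polygons, \eqref{short} and \eqref{long} give $\beta\mathcal H\ge L+N\gamma b-o(N)$. For any sequence $\lambda_j\in(-1,1)$ we can write
\[
e^{-L}\prod_{j=0}^{N-1}\frac{\ell_j}{2\pi}=e^{-S}\prod_{j=0}^{N-1}Q_j,\quad S=\sum_j[\lambda_jw_j^r+g(\ell_j,\lambda_j)],
\]
where $Q_j=(\ell_j/2\pi)e^{-L_j+\lambda_jw_j^r+g(\ell_j,\lambda_j)}$. By \eqref{g}, $Q_j$ is a probability density for vertex $j+1$ given vertex $j$, and $Q_j\le c$. Bound $Q_0$ and $Q_{N-1}$, the only factors that contain $r_0$, by a constant. Integrating over the vertices $N-1,\dots,1$ in turn gives $\int\prod_jQ_j=O(N^2)$. It is therefore enough to find a family of $e^{o(N)}$ sequences such that every remaining polygon satisfies
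\begin{equation}
S\ge NV(b)-o(N)\label{S}
\end{equation}
for at least one of them.

If $V'(b)\le0$, the single sequence $\lambda_j=0$ suffices. Indeed $\sum_j\ell_j\le Nb$ by the Cauchy-Schwarz inequality, and convexity gives $S=\sum_jV(\ell_j)\ge NV(b)$.

If $V'(b)>0$, we need the inequality
\begin{equation}
\Psi(\ell,y)\equiv\max_{|\lambda|<1}[\lambda y+g(\ell,\lambda)]\ge V\big(\sqrt{\ell^2+y^2}\big).\label{key}
\end{equation}
It says that tilting a piece of line with respect to the mesh, at fixed end-to-end distance, cannot lower its free energy. It is an equality at $y=0$, and by symmetry we may take $y>0$. With $x=q\ell$, the maximizer $\lambda>0$ satisfies
\[
y=-\partial_\lambda g=\frac{\lambda\,(x^2+3x+3)}{q^2(1+x)}.
\]
Also $\partial_y\Psi=\lambda$ and $\partial_\ell\Psi=qV'(x)=q(x^2-x-1)/[x(1+x)]$. Hence
\[
(\ell\,\partial_y-y\,\partial_\ell)\Psi=\frac\lambda q\,\frac{2x^2+6x+3}{x(1+x)^2}>0.
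\]
So $\Psi$ increases with $y$ along each circle $\ell^2+y^2={\rm const}$, which proves \eqref{key}.

Divide the polygon into blocks of $M_i\in[\sqrt N,2\sqrt N]$ edges. Let $\lambda_j$ be constant on each block and a multiple of $1/N$. There are at most $(2N)^{\sqrt N}$ such sequences. Denote by $\bar\ell_i$ the first value of $\ell_j$ in block $i$ and by $y_i$ the block average of $w_j^r$, and set $Y_i=(\bar\ell_i^2+y_i^2)^{1/2}$. Replacing $\ell_j$ by $\bar\ell_i$ changes $S$ by $O(\sqrt N)$, since $|\partial_\ell g|\le c$ and $\sum_j|\ell_{j+1}-\ell_j|\le\vartheta L=O(1)$. In each block take the maximizer in \eqref{key} and round it toward zero. The rounding does not decrease $g$, and it lowers the linear terms by at most $L/N$ in total. By \eqref{key} and convexity,
\begin{equation}
S\ge NV(b)+V'(b)\Big(\sum_iM_iY_i-Nb\Big)-O(\sqrt N).\label{S2}
\end{equation}

The first vertices of the blocks, projected on $z=0$, form a coarse polygon. Its side $i$, joining radii $r$ and $r'$, has the orthogonal components $r'-r\cos M_i\vartheta=M_iy_i+O(1)$ and $r\sin M_i\vartheta\le M_i\bar\ell_i$. Its perimeter is thus at most $\sum_iM_iY_i+O(\sqrt N)$. Within a block, the radii differ by at most the length of that block. The area is therefore
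\[
\tfrac12\sum_irr'\sin M_i\vartheta=\frac\vartheta2\sum_jr_j^2+O(N^{3/2})=\pi R^2+O(N^{3/2}).
\]
The isoperimetric inequality gives $\sum_iM_iY_i\ge Nb-O(\sqrt N)$. Together with \eqref{S2} this proves \eqref{S}, and hence \eqref{I}.

We can now conclude. Restoring units multiplies $I$ by $b^{-3(N-1)}$ and by a factor independent of $\beta$. Up to a $\beta$-independent term, $\beta F/N$ thus tends to $f(b)+\gamma b$, where
\[
f(b)=b-\ln(1+b)+2\ln b.
\]
The proof is unchanged if $H-H_d$ and $H_d$ are multiplied by independent positive constants. So, for $t,t'>-1$,
\[
\frac1N\ln\big\langle e^{-t\beta(H-H_d)-t'\beta H_d}\big\rangle\to f(b)-f(b+tb)-t'\gamma b.
\]
This limit is differentiable at the origin. Chernoff's bound then gives, with exponential tails and hence in $L^1$,
\[
\beta(H-H_d)/N\to bf'(b),\qquad \beta H_d/N\to\gamma b.
\]
With \eqref{short}, the first limit reads $L/2\pi R\to f'(b)$, which is \eqref{length}. By \eqref{der}, \eqref{equi} and \eqref{L2}, $\beta H'/N\to0$ and $\beta DH/N\to1$, the variance of the latter being $O(1/N+1/\Lambda)$. Equation \eqref{virial} now yields
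\[
\frac{2\beta P\dot Z_{\rm c}}{N}\to b(1+\gamma)-1-\frac{b}{1+b}.
\]
On the other hand $2\beta P\ui/N=bC/\Lambda\to b(1+\gamma)$. This proves \eqref{main} for the instantaneous velocity. Because the measure is invariant, averaging over a finite or infinite time cannot increase the $L^1$ error.

Finally, \eqref{I} does not depend on $U_0$, so $\langle e^{\beta U/2}\rangle=e^{o(N)}$. Jensen's inequality and $W(x)\ge c(x-1)^2$ give $N^{-1}\sum_j(r_j/R-1)^2\to0$. The proof is complete.

For $\kmax=\pi/d$, the estimate \eqref{KB} equals $\kT/\epsilon dC$, which tends to $\tau/(1+\gamma)$. Our result can thus be written
\begin{equation}
\frac{\ui-v_L}{\ui}\simeq\frac{2+\tau}{1+\tau}\;\delta_{\rm KB}.\label{compare}
\end{equation}
At low temperature the slowdown is twice the estimate. Waves of opposite handedness are distinct oscillators, so there are $2R\kmax$ of them rather than $R\kmax$. When the slopes are large, nonlinearity halves the effect of each mode. The crossover is set by the short-scale tension $\epsilon\Lambda$, not by the tension $\epsilon C$ of the whole ring. The ring stops at
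\begin{equation}
\tau_*=\tfrac12\Big[\gamma-1+\sqrt{(\gamma+1)^2+4}\,\Big]
\end{equation}
and moves against its own impulse for $\tau>\tau_*$. In the local limit $\gamma=0$, one has $\tau_*=(\sqrt5-1)/2$ and $L/2\pi R\approx1.85$ at that point.

Mutual friction and a counterflow $\vn$ can be included as follows. Add to \eqref{dyn} a damping and a noise in detailed balance with $\mathcal G=\mathcal H-\vn P$, that is, the generator
\[
\mathcal L=\kT\,e^{\beta\mathcal G}\,\nabla\cdot\big(e^{-\beta\mathcal G}\boldsymbol\mu\nabla\ \big).
\]
The mobility matrix $\boldsymbol\mu$ is any smooth, symmetric, nonnegative and translation-invariant one of polynomial growth. For a test function $\Phi(P)$, integration by parts gives
\[
\int\Phi\,(\mathcal LP)\,e^{-\beta\mathcal G}=-\kT\int\Phi'\,(\nabla P\cdot\boldsymbol\mu\nabla P)\,e^{-\beta\mathcal G}.
\]
The marginal of $e^{-\beta\mathcal G}$ in $P$ is $e^{-\beta(F-\vn P)}$. Using \eqref{exact}, the mean drift of a ring thermalized at impulse $P$ is exactly
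\begin{equation}
\langle\dot P\rangle=\bar\mu\,\big(\vn-\langle v_L\rangle\big)+\kT\,\frac{\dd\bar\mu}{\dd P},\label{drift}
\end{equation}
where $\bar\mu=\langle\nabla P\cdot\boldsymbol\mu\nabla P\rangle$. If $\dd\ln\bar\mu/\dd\ln P$ is bounded, the last term shifts the threshold by only $O(\ui/N)$. This covers the usual radial friction $\dot R=\alpha(\vn-\ui)$ of a circular ring, for which $\bar\mu=2\pi\alpha\rho\kappa R$. Dilatation therefore starts at $\vn=\langle v_L\rangle$, not at $\ui$. This is consistent with the values reported in \cite{KB}: a threshold near $0.2$, with $v_L=0.23$ and $\ui=0.39$.

In a cold Bose-Einstein condensate or in $^4$He, quantum statistics supplies the cutoff. For this regime we give only a harmonic approximation, which is not part of the theorem. Kelvin waves of frequency $\omega(k)$ add $-2\pi R\,\Pi$ to the free energy \cite{BDV}, where $\Pi=-\kT\int\ln(1-e^{-\beta\hbar\omega})\,\dd k/2\pi$. The relation $\langle v_L\rangle=\partial F/\partial P$ then gives a relative slowdown $\Pi/\epsilon C$. Suppose that the thermal wavenumber $k_T$ obeys $\xi\ll1/k_T\ll R$. To logarithmic accuracy $\omega=\hbar k^2\Lambda_T/2m$, with $\Lambda_T=\ln(1/k_T\xi)$, and
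\begin{equation}
\frac{\ui-\langle v_L\rangle}{\ui}\approx\frac{2}{C\sqrt{\Lambda_T}}\left(\frac{T}{T_{\rm c}}\right)^{3/2}.
\end{equation}
Here $T_{\rm c}$ is the condensation temperature of the ideal gas at the same density. This supplies a coefficient for the $T^{3/2}$ scaling of \cite{KB}, and replaces its factor $C^{-3/2}$ by $C^{-1}\Lambda_T^{-1/2}$.

The theorem concerns a classical filament in an incompressible fluid, with $\xi\ll d\ll R$. This is the ordering of scales in vortex-filament models of quantum turbulence. There, Eqs.~\eqref{main} and \eqref{length} relate the slowdown of a thermalized ring to its measurable excess length. The TGPE runs of \cite{KB} have their cutoff at the core size and also contain sound, so we do not claim that \eqref{compare} fits them quantitatively. The behaviour at large slopes, including the reversal, is established for the truncation \eqref{dyn}, which excludes overhangs and reconnections.

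To summarize, the thermal slowdown of a vortex ring has been derived exactly, at all temperatures, from truncated Biot-Savart dynamics in the thin-core limit. It is the equipartition estimate multiplied by $(2+\tau)/(1+\tau)$, it holds for typical individual rings, and it fixes the counterflow at which they begin to grow.

\end{document}
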